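\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Free spectra of intermediate growth]{Free spectra of intermediate growth. \\ Graph algebras with counters, inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite groupoids are constructed whose free spectra $f(n)$ are neither log-polynomial nor doubly exponential: for every integer $k \geq 2$ there is one with $\log\log f(n) = (\log n)^{k+o(1)}$.
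A finite inverse monoid with a free spectrum of intermediate growth is also presented.
Hence the Higman--Neumann gap for finite groups extends neither to finite groupoids nor to finite monoids.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{free spectrum} of a finite algebra $\AAA$ is the sequence whose $n$-th member $f_\AAA(n)$ counts the $n$-ary term operations of $\AAA$, or equivalently, the elements of the $n$-generated free algebra in the variety generated by $\AAA$.
It is called \emph{log-polynomial} if $\log f_\AAA(n) \leq n^c$ for some $c$ and all large $n$, and \emph{doubly exponential} if $\log f_\AAA(n) \geq 2^{cn}$ for some $c > 0$ and all large $n$.
We say that it has \emph{intermediate growth} if
\[
n^{\omega(1)} \leq \log f_\AAA(n) \leq 2^{o(n)}.
\]

A central theme in the study of free spectra is the presence of gaps; see \cite[Chapter~12]{HobMcK} and \cite{Berman}.
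The classical instance is due to Higman~\cite{Higman} and Neumann~\cite{Neumann}: the free spectrum of a finite group is log-polynomial if the group is nilpotent, and it is doubly exponential otherwise.
By the results of Berman and Blok~\cite{BerBlo} and Kearnes~\cite{Kearnes}, the same gap is present for all finite algebras in congruence modular varieties.
Recent work on groups and nonassociative rings examines the doubly exponential side more closely \cite{BahOls,Olshanskii}.
The search for a monoid version of the theorem was begun by Seif~\cite{Seif}.
He showed that a finite monoid whose free spectrum is not doubly exponential belongs to the pseudovariety $\mathbf{EDA}$ and has only nilpotent subgroups, and he conjectured the converse.
Dolinka confirmed this for several classes of monoids, including a class of inverse monoids, by proving log-polynomial upper bounds \cite{Dol-DA,Dol-inv}.

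These results leave open whether the gap is present in every finite algebra, or at least in every finite monoid.
To the best of our knowledge, no finite algebra with a free spectrum of intermediate growth has been exhibited so far.
In this paper, we answer both questions in the negative.

Our point of departure is the method by which Lehtonen and Waldhauser \cite{PartI,PartII} proved that the associative spectrum of a graph algebra is either constant or exponentially growing.
They represent a bracketing by its DFS tree and read off its term operation from the homomorphisms of this tree into the digraph.
When the digraph is a directed path, a homomorphism is determined by the image of the root, and so the role of every variable is dictated by its depth.
In Section~\ref{sec:counters}, we attach modular counters to the vertices of a path of length $k$.
This yields a finite groupoid $\AAA_k$ in which terms behave like circuits of depth at most $k$.
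We show in Section~\ref{sec:growth} that, for every $k \geq 2$,
\[
c \left( \frac{\log n}{\log\log n} \right)^{k} \leq \log\log f_{\AAA_k}(n) \leq C (\log n)^k
\]
with positive constants $c$ and $C$ depending on $k$.
Thus there are infinitely many different intermediate growth rates.
The proof is elementary and self-contained, and the smallest example it provides has nine elements.

Monoids are treated in Section~\ref{sec:monoids}, where the path is replaced by a cycle.
We show that the logarithm of the free spectrum of a certain inverse monoid is governed by the maximum size of a matching vector family modulo $6$.
Its growth is then intermediate by theorems of Grolmusz~\cite{Grolmusz}, of Bhowmick, Dvir and Lovett~\cite{BDL}, and of Gowers, Green, Manners and Tao~\cite{GGMT}.

Two ingredients of Section~\ref{sec:growth} come from complexity theory.
The upper bound uses a rank-halving argument from communication complexity \cite{LovSak,NisWig}.
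The lower bound plays polynomials modulo $2$ against polynomials modulo $3$, an idea familiar from \cite{BBR,Grolmusz,Smolensky}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General notation}

All logarithms are to base $2$.
We write $\ZZ_m$ for the ring of integers modulo $m$ and $\langle \cdot,\cdot \rangle$ for the standard inner product on $\ZZ_m^n$.
For a statement $P$, the number $[P]$ is $1$ if $P$ holds and $0$ if it fails.
A \emph{groupoid} is a set with one binary operation, which will be denoted by $\circ$.
Brackets are omitted when they are nested to the left, so $x \circ y \circ z$ stands for $(x \circ y) \circ z$.
The set of variables of a term $t$ is $\var(t)$, and $t(\varphi)$ is the value of $t$ under an assignment $\varphi$.

\subsection{Terms and DFS trees}

Every groupoid term can be written in exactly one way as
\[
t = x \circ t_1 \circ \dots \circ t_m,
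\]
where $x$ is a variable, $m \geq 0$, and $t_1, \dots, t_m$ are terms.
The \emph{DFS tree} $T(t)$ is defined recursively: its root is labelled by $x$, and the children of the root are the roots of disjoint copies of $T(t_1), \dots, T(t_m)$.
Edges point away from the root.
For bracketings, this is the tree used in \cite{PartI,PartII}; in our setting several vertices may carry the same label.
For a vertex $u$ of $T(t)$, we denote by $x_u$ its label, by $d(u)$ its depth, and by $t_u$ the subterm corresponding to the subtree rooted at $u$.

The \emph{graph algebra} of a digraph $(V,E)$, introduced by Shallon~\cite{Shallon}, is the groupoid on $V \cup \{\infty\}$ in which $a \circ b = a$ if $(a,b) \in E$, and $a \circ b = \infty$ otherwise.
There $t(\varphi) \neq \infty$ holds precisely when $u \mapsto \varphi(x_u)$ is a homomorphism of $T(t)$ into the digraph, and the value is then the image of the root (cf.\ P\"oschel and Wessel~\cite{PosWes}).
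This condition depends only on a digraph on $\var(t)$.
Hence graph algebras themselves have log-polynomial free spectra.

\subsection{A lemma on ranks}

A matrix with entries $0$ and $1$ has a rank over every field, and these ranks may be exponentially far apart.
The following lemma limits the difference under a covering hypothesis.
Its proof is the argument of Lov\'asz and Saks~\cite{LovSak} and of Nisan and Wigderson~\cite{NisWig}; we include it because we need two different fields.
By a \emph{zero rectangle} of a matrix we mean a set $I \times J$ of positions, all of which carry the entry $0$.

\begin{lemma}
\label{lem:rank}
Let $F$ and $F'$ be fields, and let $c, h \geq 0$ be integers.
Let $N$ be a finite matrix with entries in $\{0,1\}$ whose zero entries are covered by at most $c$ zero rectangles.
If the rank of $N$ over $F$ is less than $2^h$, then its rank over $F'$ is at most $(c+1)^h$.
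\end{lemma}

\begin{proof}
We use induction on $c + h$.
If $h = 0$, then $N$ is a zero matrix, and if $N$ has no zero entry (in particular if $c = 0$), then its rank is at most $1$.
In the remaining cases $c, h \geq 1$, and we pick a rectangle $I \times J$ of the cover.
After permuting rows and columns, we have
\[
N = \begin{pmatrix} 0 & P \\ Q & R \end{pmatrix},
\]
where the zero block is $I \times J$.
The rank of $N$ over $F$ is at least the sum of the ranks of $P$ and $Q$.
Transposing if necessary, we may therefore assume that $P$ has rank less than $2^{h-1}$ over $F$.

By the induction hypothesis, the rows in $I$ have rank at most $(c+1)^{h-1}$ over $F'$.
The zero entries of the other rows are covered by $c - 1$ zero rectangles, so these rows have rank at most $c^h$ over $F'$.
It remains to note that $(c+1)^{h-1} + c^h \leq (c+1)^h$.
\end{proof}

\section{Graph algebras with counters}
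\label{sec:counters}

We fix an integer $k \geq 2$ for this section and the next.
We start from the graph algebra of the path $k \rightarrow k-1 \rightarrow \dots \rightarrow 0$ and equip each vertex with a counter.
It is essential that a counter which has never been used can be told apart from one that has returned to zero.

\begin{definition}
\label{def:Ak}
Let $p_j := 2$ for even $j$ and $p_j := 3$ for odd $j$.
Let $C_j := \ZZ_{p_j} \cup \{\eps\}$ be the additive group $\ZZ_{p_j}$ with a new neutral element $\eps$ adjoined.
The groupoid $\AAA_k$ has universe
\[
A_k := \{ (j,c) \mid 0 \leq j \leq k,\ c \in C_j \} \cup \{\infty\}.
\]
For $1 \leq j \leq k$ and $c \in C_j$, we put
\[
(j,c) \circ (j-1,\eps) := (j,c),
\qquad
(j,c) \circ (j-1,1) := (j,c+1),
\]
and all other products are $\infty$.
We call $j$ the \emph{level} of $(j,c)$.
\end{definition}

\begin{example}
\label{ex:or}
Consider the term $t = x_1 \circ (x_2 \circ x_3 \circ x_4 \circ x_5 \circ x_5)$ in $\AAA_2$.
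Assign $(2,0)$ to $x_1$ and $(1,\eps)$ to $x_2$, and let $x_3$, $x_4$, $x_5$ take the values $(0,1)$ and $(0,\eps)$, which we read as ``true'' and ``false''.
Assume that $x_5$ is true exactly when both $x_3$ and $x_4$ are.
Then the counter of $x_2$ is increased $0$, $1$ or $4$ times.
Since $4 \equiv 1 \pmod 3$, the value of $t$ is $(2,1)$ if $x_3$ or $x_4$ is true, and it is $(2,0)$ otherwise.
If, instead, $x_3$ and $x_4$ are true and $x_5$ is false, then the value is $\infty$.
\end{example}

We now describe the term operations of $\AAA_k$ with the help of DFS trees.

\begin{definition}
\label{def:levels}
Let $0 \leq \rho \leq k$.
A term $t$ \emph{admits} $\rho$ if $T(t)$ has height at most $\rho$ and any two vertices with the same label have the same depth.
In this case we give each vertex $u$, as well as its label $x_u$, the \emph{level} $\rho - d(u)$.
We let $\Phi$ be the set of all assignments $\var(t) \to A_k \setminus \{\infty\}$ that send every variable to an element of its own level.

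For a variable $x$ of level $j$, define $b_x \colon \Phi \to \{0,1\}$ and $s_x \colon \Phi \to \ZZ_{p_j}$ by
\[
(b_x(\varphi), s_x(\varphi)) :=
\begin{cases}
(0,0), & \text{if $\varphi(x) = (j,\eps)$,} \\
(1,c), & \text{if $\varphi(x) = (j,c)$ with $c \in \ZZ_{p_j}$.}
\end{cases}
\]
For a vertex $u$ of level $j$, define $b_u \colon \Phi \to \{0,1\}$ and $s_u \colon \Phi \to \ZZ_{p_j}$ by
\[
b_u := \max_{x \in \var(t_u)} b_x,
\qquad
s_u := s_{x_u} + \sum_{v \text{ child of } u} b_v.
\]
We say that $u$ is \emph{sound} at $\varphi$ if $b_u(\varphi) = 0$ or $s_u(\varphi) = 1$.
\end{definition}

Note that $b_u(\varphi) = 0$ implies $s_u(\varphi) = 0$.
Consequently, for a vertex $u$ of level $j$,
\begin{equation}
\label{eq:sound}
b_u(\varphi) \equiv s_u(\varphi) \pmod{p_j} \quad \text{whenever $u$ is sound at $\varphi$.}
\end{equation}
So the bit computed at a sound vertex is both a disjunction and a sum.

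\begin{lemma}
\label{lem:eval}
Let $t$ be a term, and let $\varphi \colon \var(t) \to A_k$ send the label of the root of $T(t)$ to an element of level $\rho$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{eval:a}
If $t(\varphi) \neq \infty$, then $t$ admits $\rho$ and $\varphi \in \Phi$.
\item\label{eval:b}
Assume that $t$ admits $\rho$ and $\varphi \in \Phi$, and let $u$ be a vertex of level $j$.
Then $t_u(\varphi) \neq \infty$ if and only if all proper descendants of $u$ are sound at $\varphi$.
In this case $t_u(\varphi) = (j,\eps)$ if $b_u(\varphi) = 0$, and $t_u(\varphi) = (j,s_u(\varphi))$ if $b_u(\varphi) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{eval:a}
As $\infty$ is absorbing, no subterm of $t$ takes the value $\infty$.
A product different from $\infty$ has the level of its left factor, and the level of its right factor is smaller by one.
Hence the map that sends $u$ to the level of $\varphi(x_u)$ is a homomorphism of $T(t)$ into the path $k \rightarrow \dots \rightarrow 0$.
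It sends the root to $\rho$, so it sends every vertex $u$ to $\rho - d(u)$, and the claim follows.

\ref{eval:b}
We use induction on the height of the subtree rooted at $u$; for a leaf the claim is immediate.
By Definition~\ref{def:Ak}, we have $t_u(\varphi) \neq \infty$ if and only if $t_v(\varphi) \in \{(j-1,\eps), (j-1,1)\}$ for every child $v$ of $u$.
By the induction hypothesis, this means that every child of $u$ is sound and has only sound descendants.
If this holds, then the counter of $\varphi(x_u)$ is increased once for each child $v$ with $b_v(\varphi) = 1$.
The result is $\eps$ if $b_{x_u}(\varphi) = 0$ and there is no such child, that is, if $b_u(\varphi) = 0$.
Otherwise it is $s_u(\varphi)$.
\end{proof}

\section{Free spectra of graph algebras with counters}
\label{sec:growth}

We first bound the free spectrum of $\AAA_k$ from above and then from below.
The two estimates are combined in Theorem~\ref{thm:groupoids}.

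\subsection{The upper bound}

The plan is to climb the DFS tree level by level, keeping track of the assignments that have survived so far and of a vector space containing all counter values.

\begin{definition}
\label{def:W}
Let $t$ be a term that admits $\rho$, and let $0 \leq j \leq \rho$.
Let $\Phi_j$ be the set of those $\varphi \in \Phi$ at which all vertices of level less than $j$ are sound; thus $\Phi = \Phi_0 \supseteq \Phi_1 \supseteq \dots \supseteq \Phi_\rho$.
Let $W_j$ be the $\ZZ_{p_j}$-vector space of functions on $\Phi_j$ that is spanned by the restrictions of
\begin{itemize}
\item the constant function $1$,
\item the functions $s_x$, where $x$ is a variable of level $j$, and
\item the functions $b_v$, where $v$ is a vertex of level $j-1$.
\end{itemize}
Observe that $W_j$ contains the restriction of $s_u$ for every vertex $u$ of level $j$.
\end{definition}

\begin{lemma}
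\label{lem:dim}
Let $t$ be a term in at most $n$ variables that admits $\rho$, and let $L$ be the least integer with $2(n+1) < 2^L$.
Then $\dim W_0 \leq n+1$, and $\dim W_j < 2^{L^j}$ for $1 \leq j \leq \rho$.
\end{lemma}

\begin{proof}
The bound for $W_0$ is clear.
A vertex $v$ of level $0$ is a leaf, so $b_v = b_{x_v}$.
Hence $W_1$ is spanned by $1$ and by one function for each variable of level $0$ or $1$, and $\dim W_1 \leq n+1 < 2^L$.

Let $1 \leq j < \rho$, put $h := L^j$, and assume that $\dim W_j < 2^h$.
Consider the matrix $N$ whose rows are indexed by the vertices $v$ of level $j$, whose columns are indexed by the assignments $\varphi \in \Phi_{j+1}$, and whose entries are $1 - b_v(\varphi)$.
By \eqref{eq:sound}, the row of $v$, read modulo $p_j$, is the restriction of $1 - s_v \in W_j$ to $\Phi_{j+1}$.
Thus $N$ has rank less than $2^h$ over $\ZZ_{p_j}$.
By the definition of $b_v$, the zero entries of $N$ are covered by the zero rectangles
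\[
\{ v \mid x \in \var(t_v) \} \times \{ \varphi \mid b_x(\varphi) = 1 \}, \qquad x \in \var(t),
\]
and there are at most $n$ of them.
Lemma~\ref{lem:rank} shows that $N$ has rank at most $(n+1)^h$ over $\ZZ_{p_{j+1}}$.
The space $W_{j+1}$ is spanned by the rows of $N$, the constant $1$, and at most $n$ functions $s_x$.
Therefore
\[
\dim W_{j+1} \leq (n+1)^h + n + 1 \leq \bigl( 2(n+1) \bigr)^h < 2^{Lh} = 2^{L^{j+1}}. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:upper}
We have $\log\log f_{\AAA_k}(n) = O((\log n)^k)$.
\end{proposition}

\begin{proof}
Let $L$ be as in Lemma~\ref{lem:dim}, and put $w := 2^{L^k}$.
Let $t$ be a term in $x_1, \dots, x_n$ with leftmost variable $x$, and let $r$ be the root of $T(t)$.
For $0 \leq \rho \leq k$, let the \emph{$\rho$-part} of $t$ be the restriction of its term operation to the assignments that give $x$ a value of level $\rho$.
Since $t$ takes the value $\infty$ whenever $x$ does, the term operation is determined by $x$ and these $k+1$ parts.
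We fix $x$ and $\rho$ and count the possible $\rho$-parts.

If $t$ does not admit $\rho$, then its $\rho$-part is constant $\infty$ by Lemma~\ref{lem:eval}\ref{eval:a}.
Assume that $t$ admits $\rho$.
Every vertex other than $r$ has level less than $\rho$, and $b_r$ depends only on $\var(t)$.
By Lemma~\ref{lem:eval}, the $\rho$-part is therefore determined by the set $\var(t)$, the levels of its members, the set $\Phi_\rho$, and the restriction of $s_r$ to $\Phi_\rho$.
We specify these data step by step.
All spaces $W_j$ have dimension less than $w$ by Lemma~\ref{lem:dim}.

\begin{enumerate}[label={\upshape(\roman*)}]
\item
There are at most $(k+2)^n$ choices for $\var(t)$ together with the levels of its members.
They determine $\Phi_0$ and all functions $b_y$ and $s_y$ with $y \in \var(t)$.

\item
Once $\Phi_j$ is known, there are at most $2^{nw}$ possibilities for $W_j$.
Indeed, $W_j$ is spanned by functions that are already known and by at most $w$ functions of the form $\max_{y \in V} b_y$ with $V \subseteq \var(t)$.
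Hence it is described by a list of $w$ subsets of $\var(t)$, where the empty set stands for the zero function.

\item
Once $\Phi_j$ and $W_j$ are known for some $j < \rho$, there are at most $3^{nw^2}$ possibilities for $\Phi_{j+1}$.
To see this, let $U_y$, for $y \in \var(t)$, be the subspace of $W_j$ spanned by the functions $s_u - 1$, where $u$ ranges over the vertices of level $j$ with $y \in \var(t_u)$.
A vertex $u$ is sound at $\varphi$ if and only if $b_y(\varphi) = 1$ implies $s_u(\varphi) = 1$ for every $y \in \var(t_u)$.
Consequently, $\Phi_{j+1}$ consists of those $\varphi \in \Phi_j$ for which all members of $U_y$ vanish at $\varphi$ whenever $b_y(\varphi) = 1$.
So $\Phi_{j+1}$ is determined by at most $n$ subspaces of $W_j$.
Each of them is spanned by $w$ vectors, and $\card{W_j} \leq 3^w$.

\item
The restriction of $s_r$ lies in $W_\rho$, which leaves at most $3^w$ possibilities.
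\end{enumerate}

Altogether there are $2^{O(nw^2)}$ possible $\rho$-parts.
It follows that $\log f_{\AAA_k}(n) = O(nw^2)$.
As $L = O(\log n)$, we have $\log (nw^2) = O((\log n)^k)$.
\end{proof}

\subsection{The lower bound}

We are going to select a large set of assignments on which terms can realize every pattern of counter values.
As in Example~\ref{ex:or}, the variables of level $0$ will carry conjunctions of a few underlying bits.

\begin{definition}
\label{def:cube}
Let $q \geq 2$ be an integer, and put $D := 2q^k$ and $Q := \{0,1\}^D$.
The \emph{literals} are the functions $a \mapsto a_i$ and $a \mapsto 1 - a_i$ on $Q$.
A \emph{monomial of degree at most $s$} is a product of at most $s$ literals; the empty product is the constant $1$.
Let $Y$ be the set of monomials of degree at most $2kq$.
Take variables $x_y$ for $y \in Y$ and $r_1, \dots, r_k$.
For $a \in Q$, define the assignment $\varphi_a$ by
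\[
\varphi_a(x_y) :=
\begin{cases}
(0,1), & \text{if $y(a) = 1$,} \\
(0,\eps), & \text{if $y(a) = 0$,}
\end{cases}
\qquad
\varphi_a(r_j) :=
\begin{cases}
(j,\eps), & \text{if $j < k$,} \\
(k,0), & \text{if $j = k$.}
\end{cases}
\]
For $0 \leq j < k$, let $F_j$ be the set of functions $g \colon Q \to \{0,1\}$ for which there is a term $t$ such that $t(\varphi_a) = (j,1)$ whenever $g(a) = 1$, and $t(\varphi_a) = (j,\eps)$ whenever $g(a) = 0$.
We then say that $t$ \emph{represents} $g$.
Clearly $Y \subseteq F_0$.
\end{definition}

In what follows, functions on $Q$ are compared pointwise, and sums may be empty or have repeated summands.
In particular, every linear combination over $\ZZ_p$ can be written as a sum.

\begin{lemma}
\label{lem:gate}
Let $1 \leq j < k$ and $g \colon Q \to \{0,1\}$.
If $g \equiv g_1 + \dots + g_m \pmod{p_j}$, where $g_i \in F_{j-1}$ and $g_i \leq g$ for all $i$, then $g \in F_j$.
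\end{lemma}

\begin{proof}
Let $t_i$ represent $g_i$, and put $t := r_j \circ t_1 \circ \dots \circ t_m$.
If $g(a) = 0$, then all $g_i(a)$ are $0$, so $t(\varphi_a) = (j,\eps)$.
If $g(a) = 1$, then the number of indices $i$ with $g_i(a) = 1$ is congruent to $1$ modulo $p_j$, so $t(\varphi_a) = (j,1)$.
\end{proof}

The next lemma says that each change of modulus multiplies the attainable degree by $q$.
The factor $y$ is carried along in order to meet the condition $g_i \leq g$ of Lemma~\ref{lem:gate}.

\begin{lemma}
\label{lem:degree}
Let $0 \leq j < k$.
Let $y$ be a monomial of degree at most $2(k-1-j)q$, and let $z$ be a monomial of degree at most $2q^{j+1}$.
Then $yz$ is congruent modulo $p_{j+1}$ to a sum of functions $g \in F_j$, each of which satisfies $g \leq y$.
\end{lemma}

\begin{proof}
We proceed by induction on $j$.
For $j = 0$, we have $yz \in Y \subseteq F_0$ and $yz \leq y$.
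Let $j \geq 1$, and put $p := p_j$, $p' := p_{j+1}$ and $K := q^j$.
We may assume that $z \neq 0$.
Write $z = z_1 \cdots z_K$, where each $z_i$ is a monomial of degree at most $2q$.
Then $z_i(a) = [a|_{I_i} = e_i]$ for some set $I_i$ of at most $2q$ coordinates and some $e_i \in \{0,1\}^{I_i}$.

Regard $a|_{I_i} - e_i$ as a vector over $\ZZ_p$.
The inner product with a nonzero vector takes the values $0$ and $1$ equally often.
Hence we have the following identity of integers:
\[
p^{\card{I_i}} z_i(a) =
\sum_{u \in \ZZ_p^{I_i}} \Bigl( [\langle u, a|_{I_i} - e_i \rangle = 0] - [\langle u, a|_{I_i} - e_i \rangle = 1] \Bigr).
\]
Since $p$ is invertible modulo $p'$, it follows that $z$ is a linear combination over $\ZZ_{p'}$ of products $[\ell_1 = 0] \cdots [\ell_K = 0]$, where $\ell_i \colon Q \to \ZZ_p$ is an affine function of the coordinates in $I_i$.
For any such functions $\ell_1, \dots, \ell_K$, we have
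\[
y \cdot [\ell_1 = 0] \cdots [\ell_K = 0] = y - g,
\qquad \text{where } g := y \cdot [\ell_i \neq 0 \text{ for some } i].
\]
Here $g \leq y$, and $y$ itself is a function of the same form as $g$ (take $\ell_1 = 1$).
It is therefore enough to prove that every such function $g$ belongs to $F_j$.

Distinguishing the first index $i$ with $\ell_i \neq 0$ and applying Fermat's little theorem, we get
\[
g \equiv \sum_{i=1}^{K} y \cdot [\ell_i \neq 0] \cdot \prod_{l < i} \bigl( 1 - \ell_l^{\,p-1} \bigr) \pmod{p}.
\]
The function $[\ell_i \neq 0]$ is a sum of monomials $c$ of degree at most $2q$, one for each value of $a|_{I_i}$ at which $\ell_i$ does not vanish.
Each of these monomials satisfies $yc \leq g$.
The product over $l < i$ is a polynomial over $\ZZ_p$ of degree at most $(p-1)K \leq 2q^j$.
Consequently, $g$ is congruent modulo $p$ to a sum of functions $(yc)z'$, where $yc \leq g$, the monomial $yc$ has degree at most $2(k-j)q$, and $z'$ is a monomial of degree at most $2q^j$.

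By the induction hypothesis, each $(yc)z'$ is congruent modulo $p_j = p$ to a sum of members of $F_{j-1}$ that lie below $yc$, and hence below $g$.
Lemma~\ref{lem:gate} now yields $g \in F_j$.
\end{proof}

\begin{proposition}
\label{prop:lower}
If $q \geq 2$ and $n \geq k + (4q^k+1)^{2kq}$, then $\log\log f_{\AAA_k}(n) \geq 2q^k$.
\end{proposition}

\begin{proof}
There are $2D$ literals, so $\card{Y} \leq (2D+1)^{2kq}$, and Definition~\ref{def:cube} uses at most $n$ variables.
The characteristic function of a point of $Q$ is a monomial of degree at most $D = 2q^k$.
By Lemma~\ref{lem:degree} with $j = k-1$ and $y = 1$, it is congruent modulo $p_k$ to a sum of members of $F_{k-1}$.
Hence every function $h \colon Q \to \ZZ_{p_k}$ is such a sum $g_1 + \dots + g_m$.
If $t_i$ represents $g_i$, then the term $r_k \circ t_1 \circ \dots \circ t_m$ takes the value $(k,h(a))$ under $\varphi_a$ for every $a \in Q$.
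Different functions $h$ thus give different term operations, and $f_{\AAA_k}(n) \geq 2^{2^D}$.
\end{proof}

We can now put the two estimates together.

\begin{theorem}
\label{thm:groupoids}
For every integer $k \geq 2$, there are constants $c, C > 0$ such that
\[
c \left( \frac{\log n}{\log\log n} \right)^{k} \leq \log\log f_{\AAA_k}(n) \leq C (\log n)^k
\]
for all sufficiently large $n$.
In particular, the free spectrum of the finite groupoid $\AAA_k$ has intermediate growth, and $\log\log f_{\AAA_k}(n) = (\log n)^{k+o(1)}$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}.
The logarithm of $k + (4q^k+1)^{2kq}$ is $O(q \log q)$.
Therefore Proposition~\ref{prop:lower} applies to $q := \lfloor \gamma \log n / \log\log n \rfloor$ for a small enough constant $\gamma > 0$ and all large $n$, and this gives the lower bound.
Since $k \geq 2$, the lower bound grows faster than $\log n$, while the upper bound is $o(n)$.
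\end{proof}

\begin{remark}
Deleting $(0,0)$ and $(k,\eps)$ from $\AAA_k$ leaves a subgroupoid that contains the values of all assignments $\varphi_a$.
Both bounds of Theorem~\ref{thm:groupoids} hold for this subgroupoid.
For $k = 2$, it has nine elements.
\end{remark}

\begin{remark}
The alternation of the primes cannot be dispensed with.
If the same prime is used on every level, then \eqref{eq:sound} gives $\dim W_j \leq n+1$ for all $j$, and the proof of Proposition~\ref{prop:upper} shows that the free spectrum is log-polynomial.
\end{remark}

\section{Inverse monoids}
\label{sec:monoids}

The groupoids $\AAA_k$ rely on the bracketing to fix the role of each variable, and this device is not available for an associative operation.
We can nevertheless obtain intermediate growth by letting a word walk around a directed cycle and recording the vertices that it marks.
The two primes now appear together in the length of the cycle.

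\begin{definition}
For $m \geq 2$, let $\MM_m$ be the monoid of all pairs $(S,g)$ with $S \subseteq \ZZ_m$ and $g \in \ZZ_m$, under the multiplication
\[
(S,g)(S',g') := \bigl( S \cup (g + S'),\ g + g' \bigr).
\]
\end{definition}

This is the wreath product of the two-element semilattice and the cyclic group $\ZZ_m$.
Its idempotents are the pairs $(S,0)$, and they commute.
The element $(S - g, -g)$ is an inverse of $(S,g)$, so $\MM_m$ is an inverse monoid.
The second projection embeds each of its subgroups into $\ZZ_m$.

\begin{definition}
A \emph{matching vector family} of size $s$ in $\ZZ_m^n$ consists of vectors $u_1, \dots, u_s, v_1, \dots, v_s \in \ZZ_m^n$ such that $\langle u_a, v_b \rangle = 0$ if and only if $a = b$.
We denote by $\mu_m(n)$ the largest size of such a family.
\end{definition}

\begin{proposition}
\label{prop:mv}
For every $m \geq 2$, there is a constant $C$ such that, for all $n \geq 2$,
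\[
\mu_m(n-1) \leq \log f_{\MM_m}(n) \leq C n^2 \mu_m(n+1).
\]
\end{proposition}

\begin{proof}
For the lower bound, take a matching vector family of size $s = \mu_m(n-1)$ in $\ZZ_m^{n-1}$.
For $u \in \ZZ_m^{n-1}$, write $x^u := x_1^{u(1)} \cdots x_{n-1}^{u(n-1)}$, with exponents taken in $\{0, \dots, m-1\}$.
For $J \subseteq \{1, \dots, s\}$, consider the word
\[
w_J := \prod_{a \in J} x^{u_a} \, x_n \, x^{-u_a}.
\]
Given $b \in \{1, \dots, s\}$, assign $(\emptyset, v_b(i))$ to $x_i$ for $i < n$, and assign $(\{0\},0)$ to $x_n$.
Then $w_J$ takes the value $(\{ \langle u_a, v_b \rangle \mid a \in J \}, 0)$, whose first component contains $0$ if and only if $b \in J$.
Hence the $2^s$ words $w_J$ induce pairwise distinct term operations.

For the upper bound, let $w$ be a word in $x_1, \dots, x_n$.
For any word $w'$, let $\pi(w') \in \ZZ_m^n$ list the numbers of occurrences of the variables in $w'$ modulo $m$.
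Let $P_i$ be the set of vectors $\pi(w')$ such that $w' x_i$ is a prefix of $w$.
For $c \in \ZZ_m$, put
\[
Z_{i,c} := \bigcup_{u \in P_i} \{ g \in \ZZ_m^n \mid \langle u, g \rangle = c \}.
\]
Under the assignment $x_i \mapsto (S_i, g_i)$, with $g := (g_1, \dots, g_n)$, the word $w$ takes the value
\[
\Bigl( \, \bigcup_{i=1}^{n} \bigl( \{ c \mid g \in Z_{i,c} \} + S_i \bigr),\ \langle \pi(w), g \rangle \Bigr).
\]
Thus its term operation is determined by $\pi(w)$ and the $mn$ sets $Z_{i,c}$.

Fix $i$ and $c$, and choose a minimal subset $\{u_1, \dots, u_s\}$ of $P_i$ that yields the same union $Z_{i,c}$.
By minimality, there are vectors $v_1, \dots, v_s \in \ZZ_m^n$ such that $\langle u_a, v_b \rangle = c$ if and only if $a = b$.
The vectors $(u_a,-c)$ and $(v_a,1)$ then form a matching vector family in $\ZZ_m^{n+1}$, so $s \leq \mu_m(n+1)$.
It follows that there are at most $(m^n+1)^{\mu_m(n+1)}$ possibilities for $Z_{i,c}$, and
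\[
f_{\MM_m}(n) \leq m^n (m^n+1)^{mn \, \mu_m(n+1)}. \qedhere
\]
\end{proof}

We need the following known estimates for $\mu_m(n)$.

\begin{proposition}[\cite{BDL,GGMT,Grolmusz}]
\label{prop:known}
Let $m$ have exactly $r \geq 2$ distinct prime divisors.
Then there are constants $c, C > 0$ such that, for all sufficiently large $n$,
\[
c \, \frac{(\log n)^r}{(\log\log n)^{r-1}} \leq \log \mu_m(n) \leq C \, \frac{n}{\log n}.
\]
\end{proposition}

The lower bound is the theorem of Grolmusz~\cite{Grolmusz}, who constructed this many subsets of an $n$-element set whose sizes are divisible by $m$ and whose pairwise intersections have sizes not divisible by $m$.
Their characteristic vectors serve both as the $u_a$ and as the $v_a$.
The upper bound was derived by Bhowmick, Dvir and Lovett~\cite{BDL} from the polynomial Freiman--Ruzsa conjecture for $\ZZ_m^n$.
That conjecture asserts that every nonempty set $A \subseteq \ZZ_m^n$ with $\card{A+A} \leq K \card{A}$ is covered by $(2K)^{O_m(1)}$ cosets of a subgroup of size at most $\card{A}$.
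It was proved for every $m$ by Gowers, Green, Manners and Tao~\cite{GGMT}, so the bound is unconditional.

\begin{theorem}
\label{thm:monoids}
Let $m$ have exactly $r \geq 2$ distinct prime divisors.
Then there are constants $c, C > 0$ such that
\[
c \, \frac{(\log n)^r}{(\log\log n)^{r-1}} \leq \log\log f_{\MM_m}(n) \leq C \, \frac{n}{\log n}
\]
for all sufficiently large $n$.
In particular, the finite inverse monoid $\MM_6$ has a free spectrum of intermediate growth.
\end{theorem}

\begin{proof}
Take logarithms in Proposition~\ref{prop:mv} and apply Proposition~\ref{prop:known}.
\end{proof}

\begin{remark}
Since the idempotents of $\MM_6$ commute and its subgroups are cyclic, it satisfies the conditions of Seif's conjecture.
Theorem~\ref{thm:monoids} neither proves nor refutes that conjecture, which only predicts that such a monoid does not have a doubly exponential free spectrum.
It does show that the prediction cannot be strengthened to a log-polynomial bound, even for inverse monoids with cyclic subgroups.
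\end{remark}

\begin{remark}
Theorem~\ref{thm:groupoids} determines $\log\log f_{\AAA_k}(n)$ up to a power of $\log\log n$, whereas the bounds of Theorem~\ref{thm:monoids} are far apart.
By Proposition~\ref{prop:mv}, narrowing the latter amounts to improving the bounds on matching vector families.
We do not know whether some finite algebra $\AAA$ satisfies $\log\log f_\AAA(n) = n^{\alpha + o(1)}$ with $0 < \alpha < 1$.
\end{remark}

\end{document}
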